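# A (2+ε)-Approximation for Navigating Through Connected Obstacles on Any Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We seek a path between two points that touches as few as possible of a given set of connected obstacles. For the plane, Kumar, Lokshtanov, Saurabh and Suri [SODA 2021] gave an approximation algorithm whose ratio is an unspecified constant. We give a polynomial time $(2+\varepsilon)$-approximation on every fixed surface, orientable or not. The ratio is independent of the surface and matches the Vertex Cover lower bound, which holds already in the plane. Obstacles may be weighted, and any fixed number of terminal pairs may be connected at once. We also prove that the linear program of Kumar et al. has integrality gap exactly 3 in the plane.

## 1 Introduction

In **Min-Color Path** we are given a graph $G$, a coloring $\sigma:V(G)\to 2^{[m]}$, color weights $w_c\ge0$, and distinct vertices $s,t$. We want an $s$–$t$ path that minimizes the total weight of the distinct colors on its vertices. In **Min-Color Steiner Forest** there are $k$ such pairs $(s_i,t_i)$, and a color shared by several paths is paid for once. An instance is *color-connected* if, for each color $c$, the set $V(c)$ of vertices carrying $c$ induces a connected subgraph. Arrangements of connected obstacles give such instances, as in Barrier Resilience and Minimum Constraint Removal.

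After work on unit discs [5] and a polynomial-factor approximation for general obstacles [2], Kumar, Lokshtanov, Saurabh and Suri [13] obtained an $O(1)$-approximation on color-connected planar graphs. With Xue they later simplified the proof [14]. Both proofs inherit an unspecified constant from Lee's decomposition theorem [15], and [13] asks for the right ratio.

The planar problem is at least as hard to approximate as Vertex Cover [7]. Hence every fixed ratio below 2 is hard under the Unique Games Conjecture [10], and NP-hard by the recent preprint [17]. We reach this threshold on all surfaces. To our knowledge, no constant factor had been published even for the torus.

**Theorem 1.1.** *For every fixed $g$ and $\varepsilon>0$, weighted Min-Color Path on color-connected graphs of Euler genus at most $g$ has a deterministic polynomial time $(2+\varepsilon)$-approximation.*

This is the case $k=1$ of the following result. Throughout, $n$ is the input size.

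**Theorem 1.2.** *Let $0<\varepsilon\le1$ and $q=2g+2k$. Weighted Min-Color Steiner Forest with $k$ pairs, on a color-connected graph embedded with Euler genus $g$, has a deterministic $(2+\varepsilon)$-approximation running in time $n^{(q/\varepsilon)^{O(q/\varepsilon)}}$.*

A *color separator* is a set of colors that meets the colors of every $s$–$t$ path. The LP of [13] minimizes $\sum_c w_cx_c$ over $x\ge0$, subject to $\sum_{c\in S}x_c\ge1$ for all color separators $S$. Its value $\tau$ is also the maximum value of a fractional packing of color separators. We determine the constant in the min-max theorem $\mathrm{OPT}=\Theta(\tau)$ of [13]. In particular, this LP cannot certify the ratio of Theorem 1.1.

**Theorem 1.3.** *Color-connected planar instances satisfy $\mathrm{OPT}\le3\tau$. The constant 3 is best possible, even with unit weights.*

Finally, no absolute constant works for all proper minor-closed classes.

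**Theorem 1.4.** *For $r\ge3$ and $\varepsilon>0$, it is NP-hard to approximate Min-Color Path within $r-1-\varepsilon$ on color-connected $K_{3,r+1}$-minor-free graphs of treewidth at most 3.*

**Our Methods.** We describe solutions by labels on faces and round a Sherali–Adams relaxation [19]. Where the labels are nearly determined, threshold rounding loses a factor of 2. It suffices to determine the labels along $q$ shortest routes that cut the surface open. The difficulty is that a route may run along an obstacle that the solution removes, and such an obstacle says nothing about the labels around it.

We therefore split the instance into pieces. By Euler's formula, all but a bounded number of pieces are cut open by a single portion of a route, which is usable with probability at least $1/2$. For the other pieces, we learn the labels from a random sample of nearly uncorrelated obstacles. A constant number of repetitions then suffices.

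Several ingredients come from earlier work. The labeling view extends the odd-cycle formulation of [14]. Enumerating homology classes follows [4], and generating homology by shortest paths follows [8]. Random layering is from [11], random buffers around shortest paths are used in [1], and threshold rounding is as for node multiway cut [9]. Reducing correlation by conditioning is due to [3, 18].

**Organization.** Section 2 sets up the relaxation, and Section 3 contains the topological arguments. Section 4 gives the algorithm, whose two subroutines are analyzed in Sections 5 and 6. Sections 7 and 8 prove Theorems 1.3 and 1.4.

## 2 Basic Definitions and Roadmap

Components of $G$ share no colors, so we assume that $G$ is connected and that every $V(c)$ is nonempty. Fix a cellular embedding of Euler genus $g$. For bounded genus, one can be found in linear time [16]. We identify each edge of $G$ with its dual edge in $G^*$, and each walk with the set of edges it uses an odd number of times.

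Let $E(c)$ be the set of edges with an end in $V(c)$, and let $F(c)$ be the set of faces incident with these edges. The edges at one vertex form a closed dual walk, and the walks of adjacent vertices share an edge. Hence $E(c)$ is a connected subgraph of $G^*$ with vertex set $F(c)$.

**Routings.** Let $A=\mathbb Z_2^k$. A *routing* is a function $y:E(G)\to A$ whose $i$th coordinate is an edge set with odd degree exactly at $s_i$ and $t_i$. It *uses* $c$ if it is nonzero somewhere on $E(c)$. Any solution gives a routing that uses the same colors. Conversely, any routing contains a solution with no additional colors.

A *labeling* $\lambda$ assigns an element of $A$ to each face. It defines an *equivalent* routing
$$y^\lambda(e)=y(e)+\lambda_f+\lambda_{f'},$$
where $f,f'$ are the two sides of $e$. By Euler's formula, the cycle space of $G$ modulo face boundaries has dimension $g$. There are thus $2^{gk}$ equivalence classes. We try them all, so we may assume that $y$ is equivalent to an optimal routing.

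Say that $\lambda$ *spares* $c$ if $y^\lambda$ does not use $c$. Colors spared by no labeling belong to the optimum. We *buy* them, that is, add them to our solution, and ignore them from now on. For each other color $c$, fix a labeling $\pi^c$ that spares it. Since $E(c)$ is connected in $G^*$, a labeling $\lambda$ spares $c$ exactly when $\lambda+\pi^c$ is constant on $F(c)$.

**Definition 2.1 (Chains).** A *link* is a triple $(f,c,f')$ with $f,f'\in F(c)$. Its *offset* is $\pi^c_f+\pi^c_{f'}$. A *chain* is a sequence of links, each starting at the face where the previous one ends. Its offset is the sum of their offsets. A closed chain with nonzero offset is *odd*.

A set $K$ of colors is *balanced* if one labeling spares all of it. This holds exactly when $K$ contains no odd chain, and the labeling is then found by propagating offsets. Our task is to buy colors so that the rest are balanced.

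Two sets of colors are *apart* if no face belongs to a color of each. A union of pairwise apart balanced sets is balanced. A set is *connected* if it cannot be split into two nonempty sets that are apart.

Given numbers $z_c\ge0$, the *$z$-length* of a chain is the sum of $z_c$ over its links. We call $z$ a *fractional cover* of $K$ if every odd chain in $K$ has $z$-length at least 1.

**An LP Formulation.** Take a variable $\lambda_f\in A$ for each face and a variable $X_c\in\{0,1\}$ for each color. Each link $(f,c,f')$ imposes the constraint that $X_c=1$ or $\lambda_f+\lambda_{f'}$ equals its offset.

A *pseudo-distribution of level $\ell$* specifies, for each set of at most $\ell$ variables, a distribution on assignments that satisfy the constraints within that set. These distributions must agree on common variables. Write $x_c=\Pr[X_c=1]$, and call $\mu(K)=\sum_{c\in K}w_cx_c$ the *mass* of $K$. Minimizing the total mass is an LP of size $(2^kn)^{O(\ell)}$. Its value is at most the optimum of our task.

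To *reveal* $j$ variables, draw their values and condition on them. The result is a pseudo-distribution of level $\ell-j$, whose quantities we mark with a prime. Every event on at most $\ell-j$ variables satisfies $\mathbb E[\Pr'[\cdot]]=\Pr[\cdot]$. We will always retain at least three levels.

The *mismatch event* of a chain from $f$ to $f'$ is that $\lambda_f+\lambda_{f'}$ differs from the chain's offset. Induction on the chain, with a union bound on three labels at each step, gives
$$\Pr[\text{mismatch}]\le\text{the $x$-length of the chain}.\tag{1}$$
In particular, $x$ is a fractional cover.

Let $d(f,f')$ be the least $x$-length of a chain from $f$ to $f'$, or $\infty$ if there is none. Distances between sets are minima, and in a distance a color $c$ stands for $F(c)$.

**Parameters.** With $q=2g+2k$, set
$$R=\lceil\log_2(20q/\varepsilon)\rceil,\qquad L=\lceil264qR/\varepsilon\rceil,\qquad \rho=6^{-L},\qquad N=10qL/\rho,$$
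$$N'=(g+2N)N,\qquad \delta=\rho/N',\qquad \beta=(\rho\delta/32)^2,\qquad J=64/(\rho\delta)^2,\qquad T=L/\beta .$$

The algorithm has $R$ stages. Each stage disposes of each remaining color with probability at least $1/2$. A cruder rounding, given next, handles what is left.

## 3 Properties of Odd Chains

Fix a set $K$ of colors with nonnegative lengths. A *route* is a sequence of *moves*. Each move is either a link of $K$, or a *jump* of length 1 between two faces that share an edge. Fix a root face $o$. For each face $f$, choose a shortest route $Q_f$ from $o$ to $f$ that repeats no face. Its length is the *height* $h(f)$.

The *support* of a link of color $c$ is $F(c)$. The support of a jump consists of its two faces. Choose a vertex $v(f)$ on each face $f$. For each move from $f$ to $f'$, choose a walk in $G$ from $v(f)$ to $v(f')$ along the boundaries of the faces in its support. This is possible because the support is connected in $G^*$. For a jump, let the walk run first along $f$ and then along $f'$.

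A *spoke over $Q_f$* is the concatenation of these walks along $Q_f$, followed by any walk in the boundary of $f$.

**Lemma 3.1.** *In polynomial time we can find spokes $\gamma_1,\dots,\gamma_q$ and $a_1,\dots,a_q\in A$ such that $y$ is equivalent to $\sum_i a_i\gamma_i$.*

*Proof.* For each vertex $v$, fix a spoke $\gamma_v$ ending at $v$. For each edge $e=uv$, take a face $f$ incident with $e$ and a spoke $\gamma_e$ over $Q_f$ ending at $u$. Then $\gamma_e+e$ is a spoke ending at $v$.

The sums $\gamma_u+\gamma_e$ and $(\gamma_e+e)+\gamma_v$ lie in the cycle space. Adding them over the edges of a cycle gives that cycle. Hence $g$ of these sums span the cycle space modulo face boundaries. The $i$th coordinate of $y$ differs from $\gamma_{s_i}+\gamma_{t_i}$ by an element of the cycle space, so $2g+2k$ spokes suffice. ∎

**Lemma 3.2.** *Given a fractional cover $z$ of $K$, we can buy a random subset of $K$ so that the rest is balanced, buying each $c$ with probability at most $10qz_c$.*

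*Proof.* Buy the colors with $z_c\ge0.1$. Apply Lemma 3.1 to the other colors, with lengths $z$. Let $U_i$ be the set of faces visited by the route under $\gamma_i$. Choose $r$ uniformly in $[0.1,0.2]$, and let the $i$th *ball* consist of the faces within route distance $r$ of $U_i$. Buy every color that has faces both inside and outside some ball. For color $c$, this has probability at most $10qz_c$.

Group the remaining colors by the set of balls that contain them. The groups are apart, so it suffices to show that each is balanced.

The $i$th ball contains the supports of all moves of the $i$th route. A color in no ball therefore has no edge on any of the spokes. The labeling from Lemma 3.1 spares all such colors.

Now take a group inside the $i$th ball. For each face $f$ of this ball, fix a chain of length at most $0.2$ from some $p(f)\in U_i$ to $f$. Let $\lambda_f$ be its offset plus the offset of the route from $o$ to $p(f)$, counting jumps as zero.

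A link $(f,c,f')$ of the group yields a chain of length less than $0.5$ from $p(f)$ to $p(f')$. The portion of the shortest route between these two faces is no longer, so it contains no jump. Together they form a closed chain of length less than 1, whose offset must be zero. Thus $\lambda_f+\lambda_{f'}$ equals the offset of the link, and $\lambda$ spares the group. ∎

From now on, lengths are the values $x_c$ of a pseudo-distribution. A color is *heavy* if $x_c\ge\rho/2$.

**Definition 3.3 (Frame).** A *frame* for a set $P$ of colors is a nonempty list of at most $N$ entries $(S_j,\gamma_j,a_j)$. Here $S_j$ is a set of faces, $\gamma_j$ is a walk in $G$ along their boundaries, and $a_j\in A$. We require the following.

1. Some routing equivalent to $y$ agrees with $\sum_ja_j\gamma_j$ on $E(c)$ for all $c\in P$.
2. Each $S_j$ either lies within distance $\rho$ of one face, its *anchor face*, or equals $F(b)$ for a heavy color $b$ with $x_b<1/2$, its *anchor color*.

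For an interval $I$, the *layer* $K_I$ consists of the colors of $K$ all of whose faces have heights in $I$. Layers of disjoint intervals are apart. The heights on $F(c)$ differ by at most $x_c$. So if we cut the real line into intervals of length $\Lambda$ with a uniformly random shift, then $c$ lies in no layer with probability at most $x_c/\Lambda$.

**Lemma 3.4.** *Suppose $x_c<1/2$ for all $c\in K$, and let $I$ have length $L$. Then we can compute a frame for $K_I$ whose anchor colors lie in $K$.*

*Proof.* We cut the spokes of Lemma 3.1 into entries. Fix a spoke and an integer $i$, and consider the moves of its route that start at a height in $[i\rho/2,(i+1)\rho/2)$. They are consecutive, and only the last can have length at least $\rho/2$.

The moves of length less than $\rho/2$ give one entry, since their supports lie within distance $\rho$ of their first face. A heavy link gives one entry. A jump gives two entries, each with a single face. The final boundary walk of the spoke gives one more entry with a single face.

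The faces in the entries for $i$ have heights in $[i\rho/2-1/2,\ i\rho/2+3/2]$. If this range misses $I$, these entries share no edge with any color of $K_I$, and we drop them. At most $2(L+2)/\rho+1$ values of $i$ remain. Each spoke thus contributes at most $6(L+2)/\rho+4\le10L/\rho$ entries. ∎

Fix a frame for $P$. For an edge set $Z$, let $\varphi(Z)$ be the vector with coordinates $\varphi_j(Z)=|\gamma_j\cap Z|\bmod2$. A connected set $P'\subseteq P$ is *complex* if $\varphi$ has rank at least 2 on the cycle space of the dual subgraph $\bigcup_{c\in P'}E(c)$. Otherwise it is *simple*. A chain *meets* $S_j$ if one of its colors has a face in $S_j$.

**Lemma 3.5.**

*(a) Every odd chain in $P$ meets some $S_j$.*

*(b) If $P'$ is simple, there is a single $j$ such that every odd chain in $P'$ meets $S_j$.*

*(c) Any collection of pairwise apart complex subsets of $P$ has at most $g+2N$ members.*

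*Proof.* Replace each link $(f,c,f')$ of an odd chain by a dual path in $E(c)$. This gives an element $Z$ of the dual cycle space. The offset of the chain is $\sum_{e\in Z}y(e)$, and this sum is the same for all equivalent routings. Hence $\sum_ja_j\varphi_j(Z)\ne0$.

So $\varphi_j(Z)=1$ for some $j$, and the chain meets $S_j$ for every such $j$. This proves (a). On a simple set, $\varphi$ takes at most one nonzero value, which proves (b).

For (c), suppose there are $r\ge1$ members. In the dual subgraph of the $i$th, take a spanning tree and two further edges whose fundamental cycles have independent images under $\varphi$. This gives vertex-disjoint connected graphs $B_1,\dots,B_r$. Each has Euler characteristic $-1$, and $\varphi$ is injective on the cycle space of each.

Cut the surface along these graphs. Among the resulting regions, only disks have positive Euler characteristic. Therefore
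$$2-g\le-r+(\text{number of disks}).$$

Consider a disk. Its boundary lies in a single $B_i$. Let $U\neq\emptyset$ be the set of vertices of $G$ inside it. The set $Z$ of edges leaving $U$ belongs to the cycle space of $B_i$. If $U$ contained no endpoint of any $\gamma_j$, then $\varphi(Z)=0$ and hence $Z=\emptyset$. Since $G$ is connected, this would give $U=V(G)$, a contradiction. So every disk contains an endpoint, and there are at most $2N$ disks. ∎

## 4 A (2+ε)-Approximation Algorithm

The algorithm maintains pairwise apart sets of colors, called *clusters*. Each cluster has its own pseudo-distribution on all the variables, which defines its mass. To *finish* a set of colors is to buy some of them so that the rest are balanced, and to set the rest aside. We track the potential
$$\Phi=(\text{weight bought})+2\cdot(\text{total mass of the clusters}).$$

For a nonempty set $K$, define
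$$\operatorname{corr}(K)=\max_{b\in K}\sum_{c\in K}w_c\operatorname{Cov}(X_b,X_c)^2 .$$
A cluster $K$ is *prepared* if it has a frame, $x_c<1/2$ for all $c\in K$, and $\operatorname{corr}(K)<\beta\mu(K)$.

Both subroutines below buy some colors of a cluster and split the rest into pairwise apart sets. Each such set is either finished or becomes a cluster. Pseudo-distributions change only by revealing variables, so the expected total mass never increases.

**Lemma 4.1.** *A cluster of mass $\mu$ can be processed, using at most $T^2$ levels, so that all resulting clusters are prepared. The expected increase in $\Phi$ is at most $11q\mu/L$.*

**Lemma 4.2.** *A prepared cluster of mass $\mu$ can be processed, using at most $2N+N'+2J$ levels, so that each of its colors remains in a cluster with probability at most $1/2$. The expected increase in $\Phi$ is at most $121q\mu/L$.*

> **Algorithm 1** (for one equivalence class of routings)
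>
> 1. Solve the LP of level $\ell=R(T^2+2N+N'+2J)+3$. Let $x^0$ be its marginals and $\mu_0$ its value. Put all colors in one cluster.
> 2. Repeat $R$ times: apply Lemma 4.1 to every cluster, then apply Lemma 4.2 to every resulting cluster.
> 3. Finish every remaining cluster by Lemma 3.2 with $z=x^0$.

*Proof of Theorem 1.2.* The colors not bought form a union of pairwise apart balanced sets, so the output is feasible.

Initially $\Phi=2\mu_0$. Each stage increases $\Phi$ by at most $132q\mu_0/L$ in expectation. A color reaches Step 3 with probability at most $2^{-R}$. The expected weight bought is therefore at most
$$\Bigl(2+\frac{132qR}{L}+10q\,2^{-R}\Bigr)\mu_0\le(2+\varepsilon)\mu_0 .$$
The value $\mu_0$ plus the weight bought in Section 2 is at most OPT. This gives the ratio in expectation.

It remains to remove the randomness. A random shift, radius or threshold matters only through its position among polynomially many breakpoints. The other random choices are a round number, a sample of $J$ colors, and the values of at most $\ell$ variables. So every choice has $(2^kn)^{O(\ell)}$ outcomes.

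Sets that have been split apart are processed independently, and their costs add. The choices are nested to depth $O(RT)$. We can therefore try every outcome, optimize the resulting sets separately by recursion, and keep the cheapest result. Its cost is at most the expectation above. Since $\ell$ and $RT$ are $2^{O(L)}$, the running time is $n^{2^{O(L)}}$, as claimed. ∎

## 5 Preparing a Cluster

*Proof of Lemma 4.1.* Choose $t^*$ uniformly from $\{1,\dots,T\}$ and perform $t^*$ rounds. In each round, treat every current cluster as follows.

1. Buy the colors with $x_c\ge1/2$, and compute heights using the remaining colors.
2. Choose $\xi$ uniformly in $[0,TL)$. Call the nonempty layers defined by the cut points $\xi+L\mathbb Z$ *blocks*. Call those defined by $\xi+TL\mathbb Z$ *bands*.
3. Before round $t^*$, buy the colors that lie in no band. Each band becomes a cluster with its own copy of the pseudo-distribution. For each of its at most $T$ blocks, take a color $b$ attaining the maximum in the definition of $\operatorname{corr}$. Reveal these variables $X_b$ together.
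4. In round $t^*$, buy the colors that lie in no block. Finish each block $P$ with $\operatorname{corr}(P)\ge\beta\mu(P)$ by Lemma 3.2 with $z=x$. The other blocks become clusters.

The final clusters are prepared, by Lemma 3.4. Step 1 does not increase $\Phi$, and revealing preserves $\Phi$ in expectation. The colors in no band have expected weight at most $T\cdot\mu/(TL)$ over all rounds. Those in no block in round $t^*$ have expected weight at most $\mu/L$.

To bound the cost of finishing blocks, consider running all $T$ rounds with Step 3. Follow $x_c$ through the clusters containing $c$, and freeze it when $c$ is bought. This is a martingale with values in $[0,1]$. Its expected squared increments therefore sum to at most its initial value.

If $c$ lies in a block whose chosen color is $b$, then
$$\operatorname{Cov}(X_b,X_c)^2=\bigl(\mathbb E[(X_b-x_b)(x'_c-x_c)]\bigr)^2\le\mathbb E[(x'_c-x_c)^2].$$
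So the sum of $\operatorname{corr}(P)$ over all blocks of all $T$ rounds has expectation at most $\mu$. For the blocks of round $t^*$, the expectation is at most $\mu/T$.

The finished blocks thus have expected mass at most $\mu/(\beta T)=\mu/L$. Finishing them costs at most $10q\mu/L$ in expectation. The total increase is at most $(2+10q)\mu/L\le11q\mu/L$. ∎

## 6 Rounding a Prepared Cluster

Define the *uncertainty* of a face and of a color by
$$u_f=1-\max_{a\in A}\Pr[\lambda_f=a],\qquad u_c=\min_{f\in F(c)}u_f .$$
If $\lambda_f$ is constant, then the uncertainty of $f'$ is at most the mismatch probability of any chain from $f$ to $f'$.

**Lemma 6.1.** *Given a pseudo-distribution and any fractional cover $z$ of $P$, we can finish $P$, buying each $c$ with probability at most $2x_c+20q\,u_cz_c$.*

*Proof.* Choose $\theta$ uniformly in $(0,1/2)$. Give every face with $u_f<\theta$ its most likely label. Buy the colors with $u_c<\theta\le u_c+x_c$. For color $c$, this has probability at most $2x_c$.

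Suppose $\theta>u_c+x_c$. Let $f\in F(c)$ attain $u_c$, and let $a$ be its label. Every $f'\in F(c)$ takes the value $a+\pi^c_f+\pi^c_{f'}$ with probability at least $1-u_c-x_c>1-\theta$. So all faces of $c$ are labeled, and their labels spare $c$.

The other colors not yet bought have $\theta\le u_c$. They have no labeled face, so they are apart from the colors just considered. Finish them by Lemma 3.2. Color $c$ is among them with probability at most $2u_c$, which gives the second term. ∎

The next lemma supplies a cover $z$ that makes $u_cz_c$ small whenever uncertainty is at most proportional to the distance from a set $S$. It is the logarithmic cutoff familiar from potential theory.

**Lemma 6.2.** *Suppose every odd chain in $P$ has a color within distance $\rho$ of a set $S$ of faces. Put $D_c=\max\{\rho,d(c,S)\}$. Then $z_c=x_c/(LD_c)$ is a fractional cover of $P$, where $z_c=0$ if $D_c=\infty$.*

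*Proof.* Take an odd chain. If all its colors have $D_c\le1/L$, then its $z$-length is at least its $x$-length, which is at least 1.

Otherwise follow the chain from a color with $D_c=\rho$ to one with $D_c>1/L$. Consecutive colors $c,c'$ satisfy $D_{c'}\le D_c+x_c$. Hence $\ln D_{c'}-\ln D_c\le Lz_c$. Summing shows that the $z$-length is at least $\frac1L\ln\frac{6^L}{L}\ge1$. ∎

*Proof of Lemma 4.2.* Let $K$ be a prepared cluster of mass $\mu$. Its definition implies $\mu>0$. All distances below are measured before anything is revealed. Let $H$ be the set of heavy colors of $K$, so that $w(H)\le2\mu/\rho$.

**Discarding unsuitable anchors.** For $c\in K$, let $r_c$ be the least finite $r$ for which $\{b\in H:d(b,c)\le r\}$ has weight at least $\delta^2\mu$. Call this set $H_c$. If there is no such $r$, put $r_c=\infty$.

Say that $b\in H$ *exposes* $c$ if $d(b,c)<r_c$. The colors exposing any one $c$ have weight less than $\delta^2\mu$. Hence
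$$\sum_{b\in H}w_b\cdot\mu(\{c\in K:b\text{ exposes }c\})\le\delta^2\mu^2 .$$
Buy every $b\in H$ that exposes mass more than $\delta\mu$. This costs at most $\delta\mu$.

**Forming pieces.** Compute heights for the remaining colors, and cut them into layers of length $L$ with a random shift. Buy the colors in no layer, at expected cost at most $\mu/L$. Fix the outcome, and call the connected components of what remains *pieces*.

Classify the pieces as simple or complex using the original frame of $K$. Assign each piece a set $S$ of faces as follows.

- For a simple piece, take the entry given by Lemma 3.5(b). Let $S=\{f\}$ if it has anchor face $f$, and $S=F(b)$ if it has anchor color $b$.
- For a complex piece, take the *new* frame of its layer, from Lemma 3.4. Let $S$ consist of its anchor faces and all faces of its anchor colors.

By Lemma 3.5(a) and (b), Lemma 6.2 applies to each piece. This defines $D_c$ and $z_c$ for every color in a piece.

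By Lemma 3.5(c), the new frames have at most $N'$ entries in total. Each of their anchor colors is a color of $H$ that exposes mass at most $\delta\mu$. Call a color *exceptional* if one of these anchor colors exposes it. The exceptional colors have mass at most $N'\delta\mu=\rho\mu$.

**Revealing variables.** If $w(H)>0$, sample $b_1,\dots,b_J$ independently from $H$, with probabilities proportional to weight. Reveal together:

- the labels of all anchor faces of the original frame and of the new frames;
- $X_b$ and the label of one face of $b$, for every sampled color $b$ and every anchor color $b$ of the original frame.

These are at most $2N+N'+2J$ variables. If $X_b=0$ is revealed, then all labels on $F(b)$ become constant.

A piece *fails* if it is simple, its chosen entry has an anchor color $b$, and $X_b=1$. This has probability less than $1/2$. Failed pieces become clusters. Finish every other piece by Lemma 6.1, using the conditioned pseudo-distribution and the cover $z$.

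**Claim 6.3.** *If $r_c<\infty$, then $\mathbb E[u'_c]\le\rho+4r_c$.*

*Proof of the claim.* Put $p=w(H_c)/w(H)$, so that $p\ge\delta^2\rho/2$. Let $Y$ count the indices $i$ with $b_i\in H_c$ and $X_{b_i}=0$. Then $\mathbb E[Y]\ge Jp/2$.

For each $b\in H_c$, Cauchy–Schwarz and $\operatorname{corr}(K)<\beta\mu$ give
$$\sum_{b'\in H_c}w_{b'}|\operatorname{Cov}(X_b,X_{b'})|\le\sqrt{w(H_c)\,\beta\mu}\le w(H_c)\frac{\sqrt\beta}{\delta}.$$
So two distinct indicators in $Y$ have covariance at most $p^2\sqrt\beta/\delta$. Thus $\operatorname{Var}Y\le Jp+(Jp)^2\sqrt\beta/\delta$. By Chebyshev's inequality,
$$\Pr[Y<Jp/4]\le\frac{16}{Jp}+\frac{16\sqrt\beta}{\delta}\le\rho .$$

For each $b\in H_c$, fix a chain of length at most $r_c$ from $F(b)$ to $F(c)$. Let $M_b$ be its mismatch event. Each index $i$ counted by $Y$ gives $u'_c\le\Pr'[M_{b_i}]$. Averaging over these indices,
$$u'_c\le\mathbf 1[Y<Jp/4]+\frac4{Jp}\sum_{i:\,b_i\in H_c}\Pr{}'[M_{b_i}].$$
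By (1), the sum has expectation at most $Jp\,r_c$. The claim follows. ∎

**The cost.** We show that every non-exceptional color $c$ in a piece satisfies
$$\mathbb E\bigl[u'_c\,z_c\cdot\mathbf 1[\text{the piece of $c$ is finished}]\bigr]\le5x_c/L.\tag{2}$$
This is trivial if $D_c=\infty$. Otherwise, let $f$ be a face of $S$ nearest to $c$.

Suppose the piece is simple, or $f$ is an anchor face. Then $\lambda_f$ is constant whenever the piece is finished. By (1), the left side of (2) is at most $D_cz_c=x_c/L$.

In the remaining case, $f\in F(b)$ for an anchor color $b$ of a new frame. Since $b$ does not expose $c$, we have $r_c\le d(b,c)\le D_c$. Claim 6.3 gives $\mathbb E[u'_c]\le5D_c$, which proves (2).

For exceptional colors we use $u'_cz_c\le x_c/(L\rho)$. The second terms in Lemma 6.1 therefore have expected total weight at most
$$20q\Bigl(\frac{5\mu}{L}+\frac{\rho\mu}{L\rho}\Bigr)=\frac{120q\mu}{L}.$$

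Each color in a piece also contributes $2w_cx'_c$ to our bound on $\Phi$. This is the first term of Lemma 6.1 if the piece is finished, and twice the color's mass if the piece fails. These contributions have expected sum at most $2\mu$, which is what $K$ contributed before. The expected increase in $\Phi$ is thus at most $(\delta+1/L+120q/L)\mu\le121q\mu/L$. ∎

## 7 The Integrality Gap of the Color Separator LP

The next two lemmas prove Theorem 1.3. The first is in the spirit of the planar min-max theorem for region-disjoint paths in [12].

**Lemma 7.1.** *Color-connected planar instances satisfy $\mathrm{OPT}\le3\tau$.*

*Proof.* Let $x$ be feasible for the color separator LP, and buy the colors with $x_c\ge1/3$. Send one unit of flow along an $s$–$t$ path. The *winding* of a dual walk is the net flow crossing it from left to right.

A simple dual cycle has winding $\pm1$ if it separates $s$ from $t$, and winding 0 otherwise. No remaining color is a separator by itself. Hence each link $(f,c,f')$ has a well-defined winding $\omega(f,c,f')$, namely that of any dual walk from $f$ to $f'$ in $E(c)$.

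We claim that a closed chain of winding $\omega\ge1$ has $x$-length at least $(\omega+2)/3$. Realize it as a closed dual walk, and use induction on the number of edges of that walk. If no face repeats, then $\omega=1$ and the colors of the chain form a separator, so its length is at least 1.

Otherwise split the walk at a repeated face, obtaining two closed chains. Each link contributes at most one link to each part, after merging its two ends if necessary. At most two links contribute to both parts. So neither part is longer than the original, and their total length exceeds the original by at most $2/3$. If one part has winding at least $\omega$, apply induction to it. If not, both windings are positive, and the original length is at least $(\omega+4)/3-2/3$. This proves the claim.

The link costs $3x_c-\omega(f,c,f')$ therefore admit no negative closed chain. Shortest path potentials give a real function $\psi$ on the faces with
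$$|\omega(f,c,f')+\psi(f')-\psi(f)|\le3x_c\quad\text{for every link.}$$
Let $\lambda_f=\lfloor\psi(f)+\theta\rfloor$, with $\theta$ uniform in $[0,1)$. Add $\lambda_{f'}-\lambda_f$ to the flow across each dual edge from $f$ to $f'$. The result is again a unit $s$–$t$ flow, so its support contains an $s$–$t$ path.

For fixed $f\in F(c)$, the numbers $\omega(f,c,f')+\psi(f')$ lie in an interval of length $3x_c$. With probability at least $1-3x_c$, they all have the same floor after adding $\theta$. In that case the new flow vanishes on $E(c)$. Thus each color is on the path with probability at most $3x_c$. ∎

**Lemma 7.2.** *There are unit-weight color-connected planar instances with $\mathrm{OPT}/\tau$ arbitrarily close to 3.*

*Proof.* View the sphere as the cylinder $(\mathbb R/\mathbb Z)\times\mathbb R$, with $s$ and $t$ at its two ends. Fix a large integer $M$. The *strip* of depth 0 is the vertical interval $[0,1]$. To obtain the $M$ children of a strip, divide it into $M$ equal parts and take the closed middle half of each.

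In each strip $[z,z+h]$ of depth $j<M$, place the $M^{M-j}$ obstacles
$$\{(\alpha_0+u,\ z+uh):0\le u\le1\},$$
with $\alpha_0$ equally spaced in $\mathbb R/\mathbb Z$. Each depth then has $M^M$ obstacles. The incidence graph of the cells, arcs and vertices of this arrangement is a color-connected planar instance.

Obstacles of equal depth are disjoint. For obstacles of different depths, the angular difference changes strictly monotonically, and by less than 1, over their common vertical range. So they meet at most once. No two obstacles separate $s$ from $t$, and $x\equiv1/3$ is feasible.

Now take any $s$–$t$ curve, and lift its angle to a real function $\alpha$. For each strip $I$ of depth at most $M$, choose a subcurve that stays in $I$ and crosses it from bottom to top. Choose it inside the subcurve of the parent strip. Let $u\in[0,1]$ be the normalized vertical coordinate in $I$. Writing $\operatorname{osc}$ for maximum minus minimum on the subcurve, define
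$$W(I)=\min\{1,\operatorname{osc}\alpha\},\qquad a(I)=\max\{0,\,1-\operatorname{osc}(\alpha-u)\}.$$
The curve avoids at most a fraction $a(I)+1/M$ of the obstacles placed in $I$. We claim that
$$\frac1M\sum_{I'\text{ child of }I}W(I')\le W(I)-a(I)^2+\frac1M.\tag{3}$$

This is clear if $a(I)=0$. Otherwise, consider the region of points $(\alpha,u)$ with $0\le u\le1$ for which both $\alpha$ and $\alpha-u$ lie in their ranges on the subcurve. All its horizontal and vertical sections have length at most $1-a(I)$. Its area is therefore at most $(1-a(I))W(I)$.

On the subcurve of the $i$th child, $\operatorname{osc}\alpha$ exceeds the length of any horizontal section in the $i$th part by at most $1/M$. So the left side of (3) is at most $(1-a(I))W(I)+1/M$. Moreover $W(I)\ge a(I)$, because $u$ increases by 1 along the subcurve. This proves (3).

Average (3) over the strips of each depth and sum over the $M$ depths. The mean of $a(I)^2$, with depths weighted equally, is at most $2/M$. Every curve therefore touches at least a fraction $1-\sqrt{2/M}-1/M$ of the obstacles, while $\tau$ is at most a third of their number. ∎

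## 8 Hardness of Approximation

*Proof of Theorem 1.4.* We use the diamond paths of [13], with bounded width. Vertex Cover in $r$-uniform hypergraphs is NP-hard to approximate within $r-1-\varepsilon$ [6]. Given hyperedges $e_1,\dots,e_p$, take the hypergraph's vertices as colors.

Create colorless vertices $s=v_0,v_1,\dots,v_p=t$. For each $i$ and each $c\in e_i$, add a vertex of color $c$ adjacent to $v_{i-1}$ and $v_i$. Finally add an apex that carries all colors and is adjacent to every other vertex. The instance is color-connected and has treewidth at most 3.

The colors of any $s$–$t$ path form a vertex cover, and every vertex cover contains the colors of such a path. The graph is obtained by gluing graphs on $r+3$ vertices along edges. Every 3-connected minor therefore has at most $r+3$ vertices, which excludes $K_{3,r+1}$. ∎

## 9 Conclusion

On every fixed surface, the approximation threshold of color-connected Min-Color Path is 2, and the same holds for any fixed number of terminal pairs. In the plane, the constant in the min-max theorem for color separators is 3.

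We have not obtained ratio exactly 2, and the exponent of our running time is large. Theorem 1.2 also needs $k$ to be fixed, so it does not replace the constant-factor algorithm of [13] for planar Steiner forests with arbitrarily many pairs. We leave open whether $2+\varepsilon$ is achievable there.
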